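\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\newcommand{\Vup}{\mathsf{V}^{\uparrow}}
\newcommand{\Up}{\mathsf{Up}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\CoAlg}{\mathbf{CoAlg}}

\title{Coalgebraic Semantics for Intuitionistic Modal Logic\\ from a Single Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Almeida and Bezhanishvili that descriptive and image-finite intuitionistic modal frames are the coalgebras for the functors $V_G\Vup$ and $P_G\Up$. The functors $V_G$ and $P_G$ are limits of towers of rooted sets satisfying Ghilardi's relative openness condition. We replace that condition by one equation: the root of a set must equal the set of roots of its members. This changes the stages of the tower but not its limit. The new stages are equalizers, hence automatically Priestley spaces, and the universal property of the limit follows from one identity describing its principal upsets. The same argument covers both classes of frames and uses no duality theory.
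\end{abstract}

\section{Introduction}

Kripke frames are the coalgebras of the powerset functor, and descriptive frames are those of the Vietoris functor on Stone spaces \cite{Esakia74,KKV}. Positive modal logic has a similar description over Priestley spaces \cite{Palmigiano}.

For intuitionistic modal frames \cite{WZ} there is an obstacle. Maps between frames have to be p-morphisms for the order, while the successor map $x\mapsto R[x]$ is only monotone. Litak \cite{Litak} and de Groot and Pattinson \cite{dGP} asked whether a coalgebraic description is possible all the same. Almeida and Bezhanishvili \cite{AB} gave one for descriptive frames and for frames on image-finite posets:
\[
\mathbf{DiG}\simeq\CoAlg(V_G\Vup),\qquad \mathbf{ImFinK}\simeq\CoAlg(P_G\Up).
\]
Their method has since been adapted to Fischer Servi logic \cite{ABD}.

The substance of this theorem is that the explicitly constructed functors $V_G$ and $P_G$ are right adjoints. (That \emph{some} right adjoint exists in the topological case is clear from universal algebra and duality, but this says nothing about $V_G$.) The proof in \cite{AB} rests on Almeida's extension \cite{Almeida} of a construction of Ghilardi \cite{Ghilardi}, which is organized around openness relative to a map $g$.\footnote{The current version of \cite{Almeida} mentions a reworked presentation in its author's thesis, which we have not seen. Our comparisons are with \cite{Almeida} and \cite{AB}.} One relates $g$-openness to the preservation of certain relative pseudocomplements. Assuming that these exist, one shows that the $g$-open rooted sets form a closed subspace of the Vietoris space, and this assumption must be maintained along the tower. One then proves a universal property of each single step with respect to $g$-open maps, and passes to the limit.

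In this paper we prove the theorem, for the same functors, without any of these steps. Writing $r$ for the map that sends a rooted set to its root, we keep at each stage all rooted sets $C$ with
\[
r[C]=r(C).
\]
An equation between continuous maps defines a closed set, so the stages are Priestley spaces. The equation also gives at once that the $(n+1)$st coordinate of a point of the limit is the set of $n$th coordinates of the points above it, and the universal property follows. Relative openness is needed only to recognize the limit as that of \cite{AB}: Ghilardi's stages turn out to be the images of our root maps.

Several ingredients are borrowed. Our tower is the dual of Kelly's free-algebra sequence for a pointed endofunctor \cite{Kelly}, although we use no theorem about that sequence. We apply it to the functor of rooted subsets, from which Bezhanishvili and Gehrke \cite{BG} already recovered Ghilardi's finite stages by iterating and taking quotients on the algebraic side. The formula for the lifting in Proposition~\ref{prop:universal}, the compactness argument at the end of its proof, and the passage from the adjunction to coalgebras are as in \cite{AB}. What we add is that the equation can replace relative openness, together with the resulting proof.

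Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:tower} constructs the right adjoint and identifies it with $V_G$ and $P_G$. The representation theorem is proved in Section~\ref{sec:main}. Section~\ref{sec:app} records two by-products, and Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelim}

\subsection{Ordered Spaces and Coalgebra}

We write $h[C]$ for the direct image of a set $C$ and $h(C)$ for the value of $h$ at $C$; the difference matters throughout. A map $h$ between posets is a \emph{p-morphism} if $h[\up x]=\up h(x)$ for all $x$. A poset is \emph{image-finite} if every $\up x$ is finite. A \emph{Priestley space} is a compact ordered space in which, whenever $x\nleq y$, some clopen upset contains $x$ but not $y$. It is an \emph{Esakia space} if $\down U$ is clopen for every clopen $U$.

Apart from elementary topology, we use only the following textbook facts \cite{DP,Esakia19,KKV}.
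\begin{enumerate}
\item Priestley spaces are Stone spaces, and are closed under products and closed subspaces. In a Priestley space $\up C$ is closed if $C$ is, and every closed upset is an intersection of clopen upsets.
\item If $X$ is a Stone space, so is the set $V(X)$ of its closed subsets, with the topology generated by
\[
[U]=\{C: C\subseteq U\}\quad\text{and}\quad\langle U\rangle=\{C: C\cap U\neq\emptyset\}\qquad(U\text{ clopen}).
\]
\end{enumerate}
Since $[U]$ is the complement of $\langle X\setminus U\rangle$, a map into $V(X)$ is continuous if the preimages of all $\langle U\rangle$ are clopen. We also write $[U]$ and $\langle U\rangle$ for the traces of these sets on subsets of $V(X)$.

We treat two settings together.
\begin{center}
\begin{tabular}{l|l|l}
 & topological setting & discrete setting\\ \hline
objects of $\bC$ (\emph{spaces}) & Priestley spaces & posets, topologized discretely\\
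objects of $\bE$ & Esakia spaces & image-finite posets\\
compact subsets & closed subsets & finite subsets
\end{tabular}
\end{center}
The arrows of $\bC$, called simply \emph{morphisms}, are the continuous monotone maps. The \emph{$\bE$-morphisms} are the continuous p-morphisms between objects of $\bE$. In either setting spaces are Hausdorff and each $\up x$ is closed; in an object of $\bE$ each $\up x$ is compact. Verifications of continuity below concern only the topological setting.

A \emph{coalgebra} for $F:\bE\to\bE$ is an $\bE$-morphism $\gamma:X\to FX$. An arrow from $\gamma$ to $\gamma':X'\to FX'$ in the category $\CoAlg(F)$ is an $\bE$-morphism $h:X\to X'$ with $\gamma'\circ h=Fh\circ\gamma$.

\subsection{Intuitionistic Modal Frames}

\begin{definition}
A \emph{frame} over $X\in\bE$ is given by a relation $R$ on $X$ such that:
\begin{enumerate}
\item in the topological setting, each $R[x]$ is a closed upset, and $\Box_RU=\{x:R[x]\subseteq U\}$ is a clopen upset for each clopen upset $U$;
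\item in the discrete setting, $R={\leq}\circ R\circ{\leq}$.
\end{enumerate}
A \emph{modal p-morphism} $(X,R)\to(X',R')$ is an $\bE$-morphism $h$ with $h[R[x]]=R'[h(x)]$ for all $x$. The resulting categories are $\mathbf{DiG}$ and $\mathbf{ImFinK}$, respectively.
\end{definition}

In the topological setting let $TX=\Vup(X)$ be the set of closed upsets of $X$, with the topology generated by the sets $[U]$, for $U$ a clopen upset, and their complements. In the discrete setting let $TX=\Up(X)$ be the set of all upsets. In both cases $\emptyset$ is included, the order is reverse inclusion, and $Th(C)=h[C]$. The next lemma is well known (cf.\ \cite{dGP,AB}).

\begin{lemma}\label{lem:frames}
$T$ is a functor $\bE\to\bC$. For $X\in\bE$, setting $\rho(x)=R[x]$ gives a bijection between frames $(X,R)$ and morphisms $\rho:X\to TX$.
\end{lemma}

\begin{proof}
Direct images under p-morphisms preserve upsets and inclusions. The law $R={\leq}\circ R\circ{\leq}$ says that each $R[x]$ is an upset and that $x\leq y$ implies $R[x]\supseteq R[y]$. This settles the discrete case.

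In the topological case let $U$ range over clopen upsets. The surjection $V(X)\to TX$, $C\mapsto\up C$, pulls $[U]$ back to $[U]$, so it is continuous and $TX$ is compact. If $C\nsupseteq D$ in $TX$, then some $U$ includes $C$ but not $D$, and the clopen upset $[U]$ separates them. So $TX$ is a Priestley space. The map $Th$ takes closed sets to closed sets, and it is continuous since it pulls $[U]$ back to $[h^{-1}(U)]$.

Finally, functions $\rho:X\to TX$ correspond to relations with every $R[x]$ a closed upset, and $\rho^{-1}([U])=\Box_RU$. So $\rho$ is continuous iff all $\Box_RU$ are clopen and, by the separation just shown, monotone iff they are all upsets.
\end{proof}

\section{Simplifying Ghilardi}\label{sec:tower}

\subsection{The functor $K$}

A subset $C$ of a space $X$ is \emph{rooted} if it has a least element, its \emph{root} $r(C)$. Let $W(X)$ be the set of compact rooted subsets of $X$, ordered by reverse inclusion. In the topological setting we regard it as a subspace of $V(X)$. The compactness argument in the next lemma is credited in \cite{Almeida} to Jibladze.

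\begin{lemma}\label{lem:W}
$W(X)$ is a space and $r:W(X)\to X$ is a morphism. If $h:X\to X'$ is a morphism, then $C\mapsto h[C]$ is a morphism $W(X)\to W(X')$.
\end{lemma}

\begin{proof}
The set $h[C]$ is compact with root $h(r(C))$, and both maps are monotone, so only the topology needs attention. The set $S=\{(x,C):x\in C\subseteq\up x\}$ is closed in $X\times V(X)$: its complement is the union of the sets $U\times[X\setminus U]$, for $U$ clopen, and $U\times\langle X\setminus U\rangle$, for $U$ a clopen upset. The projection $S\to W(X)$ is a continuous bijection from a compact space to a Hausdorff space, hence a homeomorphism. So $W(X)$ is compact and $r$ is continuous. If $C\nsupseteq D$, some clopen $U$ includes $C$ but not $D$, and the clopen upset $[U]$ separates them. Lastly, $C\mapsto h[C]$ pulls $\langle U\rangle$ back to $\langle h^{-1}(U)\rangle$.
\end{proof}

\begin{definition}
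For a space $Y$ put
\[
K_0=Y,\qquad K_1=W(K_0),\qquad K_{n+2}=\{C\in W(K_{n+1}): r[C]=r(C)\}.
\]
Here the members of $C$ are rooted subsets of $K_n$; the set $r(C)$ is the member that includes all the others, and $r[C]$ is the set of their roots. A \emph{thread} is a sequence $x\in\prod_nK_n$ with $r(x_{n+1})=x_n$ for all $n$. Let $L$ be the set of threads, ordered coordinatewise, and write $\pi_n(x)=x_n$.

In the topological setting $K(Y)$ is $L$, as a subspace of the product. In the discrete setting $K(Y)$ is the \emph{image-finite part} $\{x\in L:\up x\text{ is finite}\}$, which is an upset of $L$.
\end{definition}

By Lemma~\ref{lem:W} and induction, $K_{n+2}$ is the equalizer of two morphisms $W(K_{n+1})\to W(K_n)$. It is therefore closed, and so a space. Likewise, in the topological setting $L$ is closed in $\prod_nK_n$, and so a Priestley space. The following identity drives the proof.

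\begin{lemma}\label{lem:key}
For every thread $x$ and every $n$ we have $\pi_n[\up x]=x_{n+1}$.
\end{lemma}

\begin{proof}
If $x\leq y$, then $y_n\in y_{n+1}\subseteq x_{n+1}$. Conversely, $r[x_{k+2}]=r(x_{k+2})=x_{k+1}$ for all $k$, so the root maps restrict to surjections
\[
x_1\twoheadleftarrow x_2\twoheadleftarrow x_3\twoheadleftarrow\cdots.
\]
Hence any element of $x_{n+1}$ is the $n$th coordinate of a thread $y$ with $y_k\in x_{k+1}$ for all $k$. As $x_k$ is the least element of $x_{k+1}$, we have $x\leq y$.
\end{proof}

\begin{proposition}\label{prop:universal}
$K(Y)$ belongs to $\bE$. For every $X\in\bE$ and every morphism $f:X\to Y$ there is exactly one $\bE$-morphism $\overline f:X\to K(Y)$ with $\pi_0\circ\overline f=f$.
\end{proposition}

\begin{proof}
In the discrete setting $K(Y)$ is image-finite by definition. In the topological setting the sets $\pi_n^{-1}(U)$, with $n\geq0$ and $U\subseteq K_n$ clopen, form a basis closed under finite unions, so by compactness every clopen has this form. By Lemma~\ref{lem:key}, $\down\pi_n^{-1}(U)=\pi_{n+1}^{-1}(\langle U\rangle)$, which is clopen.

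\emph{Uniqueness.} Suppose $\overline f$ is as stated, and put $f_n=\pi_n\circ\overline f$. Since $\up\overline f(x)=\overline f[\up x]$, Lemma~\ref{lem:key} gives
\begin{equation}\label{eq:rec}
f_0=f,\qquad f_{n+1}(x)=f_n[\up x],
\end{equation}
which determines $\overline f$.

\emph{Existence.} We check by induction that \eqref{eq:rec} defines morphisms $f_n:X\to K_n$ with $r\circ f_{n+1}=f_n$. Given $f_n$, the set $f_n[\up x]$ is compact with root $f_n(x)$. The map $f_{n+1}:X\to W(K_n)$ is monotone, and it is continuous because $f_{n+1}^{-1}(\langle U\rangle)=\down f_n^{-1}(U)$. It takes values in $K_{n+1}$, since for $n\geq1$
\[
r[f_{n+1}(x)]=(r\circ f_n)[\up x]=f_{n-1}[\up x]=f_n(x)=r(f_{n+1}(x)).
\]
So $\overline f=(f_n)_n$ is a morphism $X\to L$.

Suppose $\overline f(x)\leq y$ in $L$. Then $y_n\in y_{n+1}\subseteq f_n[\up x]$, so the closed subsets $\up x\cap f_n^{-1}(\{y_n\})$ of the compact set $\up x$ are nonempty. They decrease with $n$, because $r\circ f_{n+1}=f_n$. Hence they have a common point $x'$, and then $x\leq x'$ and $\overline f(x')=y$. Thus $\overline f$ is a p-morphism. In the discrete setting it follows that $\up\overline f(x)=\overline f[\up x]$ is finite, so there too $\overline f$ takes values in $K(Y)$.
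\end{proof}

Consequently $K$ is right adjoint to the inclusion $\bE\to\bC$, with counit $\pi_0$. On a morphism $h$ it acts by $Kh=\overline{h\circ\pi_0}$, so that
\begin{equation}\label{eq:nat}
\pi_0\circ Kh=h\circ\pi_0.
\end{equation}
By \eqref{eq:rec} and Lemma~\ref{lem:key}, $Kh$ just takes iterated direct images under $h$ in each coordinate.

\subsection{The functors $V_G$ and $P_G$}

We now show that $K$ is the functor used in \cite{AB}. Here is its definition, with the stages numbered from $Y$.\footnote{In \cite{AB} the tower begins one step earlier, at a one-point space. Openness relative to the map onto a point holds for every subset, which is why $G_1$ is all of $W(Y)$.}

\begin{definition}
For a space $Y$ put $G_0=Y$ and $G_1=W(Y)$. For $n\geq1$ let $G_{n+1}$ be the subspace of those $C\in W(G_n)$ that are \emph{open relative to} the root map $r:G_n\to G_{n-1}$, meaning that
\begin{equation}\tag{$*$}
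\text{if $s\in C$ and $s\leq b\in G_n$, then $r(s')=r(b)$ for some $s'\in C$ with $s\leq s'$.}
\end{equation}
In the topological setting $V_G(Y)$ is the inverse limit of the $G_n$ along the root maps. In the discrete setting $P_G(Y)$ is the image-finite part of that limit.
\end{definition}

We do not assume that the $G_n$ are spaces; this comes out of the induction below.

\begin{proposition}\label{prop:compare}
For every $n$, $G_n$ is the closed subspace $r[K_{n+1}]$ of $K_n$. Hence $K(Y)=V_G(Y)$ in the topological setting and $K(Y)=P_G(Y)$ in the discrete setting.
\end{proposition}

\begin{proof}
The set $r[K_{n+1}]$ is closed: in the topological setting it is a continuous image of a compact space. We have $G_0=r[K_1]$, since $y=r(\{y\})$. Assume the claim up to $n$. By Lemma~\ref{lem:W} the inclusion $W(G_n)\to W(K_n)$ is a continuous injection between spaces, hence a topological embedding. So it suffices to prove $G_{n+1}=r[K_{n+2}]$ as sets. Since the witness $s'$ in $(*)$ lies above $s$, for $1\leq m\leq n+1$ we have:
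\begin{equation}\label{eq:cone}
\text{if $a\in A\in G_m$, then $A\cap\up a$ belongs to $G_m$ and has root $a$.}
\end{equation}

\emph{First, $G_{n+1}\subseteq K_{n+1}$.} This is trivial for $n=0$, so let $n\geq 1$ and let $C\in G_{n+1}$ have root $s$. Each $t\in C$ satisfies $r(t)\in t\subseteq s$, so $r[C]\subseteq s$. If $a\in s$, then by \eqref{eq:cone} we may apply $(*)$ to $b=s\cap\up a$, and get $a\in r[C]$. Thus $r[C]=s=r(C)$.

\emph{Next, $G_{n+1}\subseteq r[K_{n+2}]$.} For $C\in G_{n+1}$ let $D=\{B\in K_{n+1}:B\subseteq C\}$ be its principal upset in $K_{n+1}$. It is closed, and finite if $C$ is finite, so $D\in W(K_{n+1})$. Clearly $r[D]\subseteq C$. Each $s\in C$ is the root of $C\cap\up s$, which lies in $D$ by \eqref{eq:cone} and the first step. So $r[D]=C=r(D)$, and $D\in K_{n+2}$.

\emph{Finally, $r[K_{n+2}]\subseteq G_{n+1}$.} Let $D\in K_{n+2}$ and $C=r(D)=r[D]$. Then $C$ is compact and rooted, and $C\subseteq r[K_{n+1}]=G_n$. It remains to check $(*)$ when $n\geq1$. Given $s\in C$ and $s\leq b\in G_n$, pick $B\in D$ with root $s$. Then $B\subseteq C\cap\up s$, and $r(b)\in b\subseteq s=r(B)=r[B]$. So $B$ contains the required $s'$.

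This completes the induction. Every coordinate $x_n=r(x_{n+1})$ of a thread now lies in the subspace $G_n$ of $K_n$, so the two towers have the same limit, with the same order, topology and projections.
\end{proof}

The action of a right adjoint on morphisms is determined by its counit, which is $\pi_0$ here as in \cite{AB}. So $K$ coincides with $V_G$, respectively $P_G$, as a functor.

\begin{remark}
The towers themselves differ. Let $Y$ be the chain $0<1<2$, and let $C$ consist of $\{0,1,2\}$, $\{0,1\}$, $\{1,2\}$ and $\{2\}$. Then $r[C]=\{0,1,2\}=r(C)$, so $C\in K_2$. But $(*)$ fails for $s=\{0,1\}$ and $b=\{1\}$, so $C\notin G_2$. By Proposition~\ref{prop:compare}, relative openness discards exactly the points that have no preimage at the next stage. The inverse limit discards them anyway.
\end{remark}

\section{Main Results}\label{sec:main}

We can now prove the theorems of \cite[Section 4]{AB}. By Proposition~\ref{prop:compare}, the endofunctor $KT$ of $\bE$ is $V_G\Vup$ in the topological setting and $P_G\Up$ in the discrete one.

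\begin{theorem}\label{thm:objects}
For each $X\in\bE$ there are bijections between frames over $X$, morphisms $X\to TX$, and $\bE$-morphisms $X\to KTX$.
\end{theorem}

\begin{proof}
The first is the map $R\mapsto\rho$ of Lemma~\ref{lem:frames}. The second is the map $\rho\mapsto\overline\rho$ of Proposition~\ref{prop:universal}, whose inverse is composition with $\pi_0$.
\end{proof}

\begin{theorem}\label{thm:main}
There are isomorphisms of categories
\[
\mathbf{DiG}\cong\CoAlg(V_G\Vup)\qquad\text{and}\qquad\mathbf{ImFinK}\cong\CoAlg(P_G\Up)
\]
that leave underlying spaces and maps unchanged.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:objects} gives the bijection on objects. Let $(X,R)$ and $(X',R')$ be frames with successor maps $\rho$ and $\rho'$, and let $h:X\to X'$ be an $\bE$-morphism. Both $\overline{\rho'}\circ h$ and $KTh\circ\overline\rho$ are $\bE$-morphisms $X\to KTX'$. By Proposition~\ref{prop:universal} they are equal iff their composites with $\pi_0$ are, which by \eqref{eq:nat} means $\rho'\circ h=Th\circ\rho$. This says that $R'[h(x)]=h[R[x]]$ for all $x$. So $h$ is a coalgebra morphism iff it is a modal p-morphism.
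\end{proof}

\section{Applications}\label{sec:app}

The argument gives short proofs of two further known facts.

\subsection{Free Heyting Algebras}

Read through Priestley and Esakia duality, Proposition~\ref{prop:universal} says that the clopen upsets of $K(Y)$ form the free Heyting algebra over the bounded distributive lattice of clopen upsets of $Y$. Together with Proposition~\ref{prop:compare}, this recovers the description of that algebra given by Ghilardi \cite{Ghilardi} for finite $Y$ and by Almeida \cite{Almeida} in general.

\subsection{Other Modalities}

The particular choice of $T$ entered Section~\ref{sec:main} only in translating between $R$ and $\rho$. For any functor $T:\bE\to\bC$, the same proof shows that $\CoAlg(KT)$ is isomorphic to the category whose objects are the morphisms $\rho:X\to TX$ with $X\in\bE$, and whose arrows are the $\bE$-morphisms $h$ with $\rho'\circ h=Th\circ\rho$. These objects are dialgebras in the sense of \cite{dGP}, and $KT$ is the intuitionistic lifting proposed in \cite{AB}.

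\section{Conclusions and Future Work}\label{sec:concl}

We have derived the coalgebraic representation of descriptive and image-finite intuitionistic modal frames from the equation $r[C]=r(C)$. It would be interesting to know whether the variants of Ghilardi's tower used for subvarieties of Heyting algebras \cite{Almeida} and for Fischer Servi logic \cite{ABD} can be treated in the same way. The question raised in \cite{AB} about frames over arbitrary posets is not addressed here, since the existence part of Proposition~\ref{prop:universal} depends on the compactness of $\up x$.

\end{document}
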